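\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\defend}{\null\hfill$\triangle$}

\begin{document}

\title{Witch curves are compatible collections of shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bottman's theorem that the moduli space $\ol{2\cM}_\bn$ of stable witch curves is compact, metrizable, and stratified by the 2-associahedron $W_\bn$, with a continuous forgetful map to the moduli space of stable disk trees.
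In the manner of Fulton--MacPherson, we identify $\ol{2\cM}_\bn$ with an explicit closed subset of a finite product of spheres.
We then check that convergence in this product is Gromov convergence.
\end{abstract}

\maketitle

\section{Introduction}

The 2-associahedra are finite posets $W_\bn$, introduced by Bottman in \cite{b:2ass}.
They list the ways in which $r$ vertical lines in $\bR^2$, the $i$-th carrying $n_i$ marked points, can degenerate when configurations are taken modulo translations and positive dilations.
The configurations and their degenerations are called \textbf{stable witch curves}, and their isomorphism classes form a set $\ol{2\cM}_\bn$.
Remembering only the lines gives a point of the moduli space $\ol\cM_r$ of stable disk trees, whose strata are indexed by the associahedron $K_r$.

We give a new proof of the main theorem of \cite{b:real}, including its description of the topology:

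\begin{theorem}
\label{thm:main}
Fix $r\geq1$ and $\bn\in\bZ_{\geq0}^r\setminus\{\bzero\}$.
The set $\ol{2\cM}_\bn$ carries a compact metrizable topology whose convergent sequences are exactly the Gromov-convergent ones.
It is stratified by $W_\bn$: the map $\ol{2\cM}_\bn\to W_\bn$ recording the combinatorial type is continuous for the Alexandroff topology.
The forgetful map $\ol{2\cM}_\bn\to\ol\cM_r$ is continuous and covers the forgetful map $W_\bn\to K_r$.
\end{theorem}

\noindent
These spaces underlie the definition of an $(A_\infty,2)$-category \cite{bc}, and they are the domain moduli spaces for functoriality of the Fukaya category \cite{ab}.

The proof in \cite{b:real} is modeled on the treatment of stable maps in \cite[\S5]{ms}.
It extracts Gromov limits by adding one marked point at a time, proves that limits are unique, and builds a topology from auxiliary distance-like functions.
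For metrizability it appeals to a second-countability argument communicated by McDuff--Salamon.
Bottman mentions that he could not make an embedding by cross-ratios work.

We show that an embedding does work, with different coordinates.
Call a set of lines, together with some of the marked points on them, a cluster.
The shape of a cluster, meaning its position modulo translations and dilations, is a point of a sphere.
A stable witch curve gives a shape to every cluster that is large enough to have one: look at the component in which the cluster comes apart.
The resulting collections of shapes are characterized by one rule:
\begin{quote}
\textit{The shape of a cluster, restricted to a smaller cluster, either is collapsed or gives the shape of the smaller cluster.}
\end{quote}
This is a closed condition, so compactness and metrizability follow at once.
No limit has to be extracted, and sequences are needed only to recognize the topology as Bottman's.

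The rule is taken from Fulton--MacPherson \cite{fm}, who describe points of their compactified configuration spaces as compatible collections of screens.
Embeddings of the same kind define the wonderful models of De~Concini--Procesi \cite{dp} and the real versions of Gaiffi \cite{gaiffi} and Sinha \cite{sinha}.
For $\bn=(d,0)$, Ma'u--Woodward \cite{mw} used cross-ratios.
Our clusters are Bottman's 1- and 2-brackets without the requirement of consecutiveness, and our contribution is the observation that they are the right index set for such an embedding.
Among later works, Bottman--Oblomkov \cite{bo} construct a complex analogue of $\ol{2\cM}_\bn$ from toric charts and propose to view it as a relative Fulton--MacPherson space, and Backman--Bottman--Poliakova realize the poset $W_\bn$ by a fan \cite{bbp} and announce a realization by a polytope \cite{bbp2}.
We use none of these results.
From \cite{b:real} we take only definitions, and from \cite{b:2ass} we take the description of the poset $W_\bn$ by brackets, which is stated in \eqref{eq:order}.

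\subsection{An example of compatible shapes}

Take $\bn=(2,0,0)$.
Let $a,b\geq0$ be the gaps between consecutive lines, and let $h\geq0$ be the gap between the marked points $\mu_{11},\mu_{12}$.
The shape of the whole configuration is a point $[a:b:h]$ of a triangle.
It determines the shape $[a:b]$ of the cluster $\{1,2,3\}$ except at the corner $a=b=0$, and it determines the shape $[a:h]$ of the cluster $\{1,2,\mu_{11},\mu_{12}\}$ except at the corner $a=h=0$.
These three shapes determine all the others.
So the compatible collections form a triangle with two corners replaced by edges.
This is the pentagon $W_{200}$.

\section{Construction of \texorpdfstring{$\ol{2\cM}_\bn$}{2Mn}}

In \S\ref{ss:def} we recall the definitions and put them in the language of clusters.
We construct the embedding in \S\ref{ss:compact} and treat the strata in \S\ref{ss:strata}.
In \S\ref{ss:topology} we compare with Gromov convergence and deduce Thm.~\ref{thm:main}.

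Throughout, $G_k\coloneqq\bR^k\rtimes\bR_{>0}$ is the group of maps $z\mapsto tz+b$ of $\bR^k$ with $t>0$, and $p\colon G_2\to G_1$ records the action on the first coordinate.
Trees are finite and rooted, and a vertex counts as one of its own descendants.

\subsection{Stable witch curves, clusters, and Gromov convergence}
\label{ss:def}

The first definition is that of \cite[Def.~3.1]{b:2ass} and \cite[\S2.1]{b:real}.

\begin{definition}
\label{def:swc}
A \textbf{stable tree-pair} $2T$ of type $\bn$ is a map $\pi\colon T_b\to T_s$ between the vertex sets of two planar trees, of the following form.
\begin{itemize}
\item
$T_s$ has leaves $1,\ldots,r$, in this order, and its other vertices have at least two children.

\item
The vertices of $T_b$ are \textbf{components}, \textbf{seams}, and \textbf{marks}.
The root is a component, except that $T_b$ is a single mark when $\bn=(1)$.
The children of a component are seams, the children of a seam (there may be none) are components or marks, and marks have no children.
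Every component has a grandchild, and a component with only one seam has at least two.

\item
$\pi$ preserves roots and sends the children of a seam $\beta$ to $\pi(\beta)$.
If a component $\alpha$ has one seam, this seam goes to $\pi(\alpha)$; if it has several, they go bijectively and in order to the children of $\pi(\alpha)$.
Marks go to leaves, and those over $i$ are $\mu_{i1},\ldots,\mu_{in_i}$, in planar order.
\end{itemize}
A \textbf{stable witch curve} is a stable tree-pair with coordinates: strictly increasing abscissas for the children of each interior vertex of $T_s$ and for the seams of each component, and strictly increasing ordinates for the children of each seam.
If $\alpha$ has several seams, their abscissas must be those of the children of $\pi(\alpha)$.
An \textbf{isomorphism} identifies the tree-pairs and matches the coordinates by elements $\phi_\rho\in G_1$ at the interior vertices of $T_s$ and $\psi_\alpha\in G_2$ at the components, with $p(\psi_\alpha)=\phi_{\pi(\alpha)}$ whenever $\alpha$ has several seams.

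The isomorphism classes of stable tree-pairs and of stable witch curves form $W_\bn$ and $\ol{2\cM}_\bn$.
Keeping only $T_s$, without or with its abscissas, defines the forgetful maps to $K_r$ and $\ol\cM_r$.
\defend
\end{definition}

Let $L\coloneqq\{1,\ldots,r\}$ be the set of lines and $P\coloneqq\{\mu_{ij}\}$ the set of marks.

\begin{definition}
A \textbf{1-cluster} is a nonempty subset of $L$.
A \textbf{2-cluster} is a subset of $L\sqcup P$ that meets $P$ and contains $i$ whenever it contains $\mu_{ij}$.
The clusters $\{i\}$ and $\{i,\mu_{ij}\}$ are \textbf{atoms}.

A \textbf{picture} of a $k$-cluster $A$ is a function $u\colon A\to\bR$ such that $u(i)$ is weakly increasing in $i$ and $u(\mu_{ij})$ is weakly increasing in $j$.
We draw $i$ as the line $x=u(i)$ and $\mu_{ij}$ as the point $(u(i),u(\mu_{ij}))$, so that $G_k$ acts on the pictures of $A$.
A picture is \textbf{collapsed} if it is constant on $A\cap L$ and on $A\cap P$; it then amounts to one point of $\bR^k$, its \textbf{location}.
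The \textbf{blocks} of $u$ are the maximal $k$-clusters $B\subset A$ for which $u|_B$ is collapsed.
\defend
\end{definition}

For $k=1$ the blocks are the level sets of $u$.
For $k=2$ a block consists of all the marks drawn at one point, together with all the lines through that point.
Thus the blocks partition the lines of $A$ if $k=1$, and the marks of $A$ if $k=2$.
If $u$ is not collapsed, every block is a proper subset of $A$.

\begin{lemma}
\label{lem:dictionary}
A stable witch curve amounts to a tree of 1-clusters and a tree of 2-clusters, with a non-collapsed picture $u_A$ of each non-atomic vertex $A$, subject to two conditions.
\begin{itemize}
\item[] \textsc{(blocks)}
The roots are $L$ and $L\sqcup P$.
Atoms have no children, and the children of any other vertex $A$ are the blocks of $u_A$.

\item[] \textsc{(coherence)}
If $A$ is a non-atomic vertex of the second tree, then $A\cap L$ is a vertex of the first, and $u_A|_{A\cap L}$ is either constant or equal to $u_{A\cap L}$.
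\end{itemize}
Two curves are isomorphic if and only if they have the same vertices and their pictures at each vertex lie in the same $G_k$-orbit.
\end{lemma}

\begin{proof}
Label a vertex of $T_s$ by the set of leaves descending from it.
Label a component or mark $\alpha$ by the label of $\pi(\alpha)$ together with the marks descending from $\alpha$.
The labels are clusters, because every component has a mark among its descendants, and such a mark lies over a leaf descending from $\pi(\alpha)$.
At an interior vertex of $T_s$, give each line of the label the abscissa of the child from which it descends.
At a component, give each line the abscissa of the seam $\beta$ such that the line descends from $\pi(\beta)$, and give each mark the ordinate of the grandchild from which it descends.
These functions are pictures by planarity, and they are non-collapsed by the lower bounds on the numbers of children and grandchildren.
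Their blocks are the labels of the children in $T_s$, resp.\ grandchildren in $T_b$.
The condition on abscissas gives \textsc{(coherence)}.

Conversely, take the first tree as $T_s$, and the non-atomic and atomic vertices of the second as the components and marks.
Give a component $A$ one seam for each level set of $u_A|_{A\cap L}$, attach each block $B$ to the seam $B\cap L$, and order children by their coordinates.
Let $\pi$ send a component or mark to its set of lines, and a seam to its level set.
This inverts the first construction.
For the last assertion, note that the requirement $p(\psi_\alpha)=\phi_{\pi(\alpha)}$ is automatic, since the two sides agree on at least two abscissas.
\end{proof}

From now on we use this description.
A \textbf{$k$-vertex} of a curve is a vertex of its $k$-th tree, and a \textbf{$k$-screen} is a non-atomic $k$-vertex.
A 2-screen $A$ is \textbf{wide} if $u_A$ is not constant on $A\cap L$, that is, if the component has several seams.
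Every atom is a vertex.
Since distinct blocks share no line ($k=1$) or no mark ($k=2$), the $k$-vertices containing a given $k$-cluster $A$ form a path starting at the root.
We write $\wh A$ for the last, and smallest, of them.
If $B$ is a proper descendant of $A$, then $u_A|_B$ is collapsed, and we write $z_{AB}$ for its location.

The $k$-vertices are the $k$-brackets of \cite{b:2ass}.
If two 2-vertices $A,A'$ have the same lines and no common mark, they descend from distinct blocks of one screen, and these blocks lie on the same vertical line.
We call $A$ \textbf{lower} than $A'$ if its block is the lower one.
The bracket model of $W_\bn$ \cite[\S3]{b:2ass} describes the partial order as follows:\footnote{The condition on heights is left implicit in \cite{b:2ass} and is written out in \cite[\S2]{bbp}.}
\begin{equation}
\label{eq:order}
2T\leq 2T'
\quad\iff\quad
\begin{array}{l}
\text{every vertex of $2T'$ is a vertex of $2T$, and}\\
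\text{the two relations ``lower than'' agree on these vertices.}
\end{array}
\end{equation}
The closed sets of the Alexandroff topology on $W_\bn$ are the downward-closed sets.

For $2T\leq2T'$, the tree-pair surjection $2T\to2T'$ of \cite[\S2.1]{b:real} sends a $k$-vertex to the smallest $k$-vertex of $2T'$ containing it.
Indeed, that surjection is a composite of maps, each of which undoes one bubbling move by returning the new vertices to the vertices they came from.
Each of these maps has the stated form, and the form is preserved by composition.
Bottman's definition of convergence therefore reads as follows.

\begin{definition}
\label{def:gromov}
Let $C$ and $C^\nu$ be stable witch curves, with tree-pairs $2T$, $2T^\nu$ and pictures $u_A$, $u^\nu_A$.
For a $k$-vertex $A$ of $C$, let $A^\nu$ be the smallest $k$-vertex of $C^\nu$ containing $A$.
Then $C^\nu$ \textbf{Gromov-converges} to $C$ if, for large $\nu$, we have $2T\leq2T^\nu$ and there are $\psi_A^\nu\in G_k$, one for each $k$-screen $A$ of $C$ ($k=1,2$), such that the following hold for every screen $A$ and child $B$ of $A$.
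\begin{itemize}
\item[] \textsc{(restriction)}
If $A$ is wide, then $p(\psi_A^\nu)=\psi^\nu_{A\cap L}$.

\item[] \textsc{(rescaling)}
Along the $\nu$ with $B^\nu=A^\nu$, the maps $(\psi_A^\nu)^{-1}\psi_B^\nu$ converge to the constant $z_{AB}$, uniformly on compact subsets of $\bR^k$.

\item[] \textsc{(special point)}
Along the $\nu$ with $B^\nu\neq A^\nu$, we have $(\psi_A^\nu)^{-1}(z^\nu_{A^\nu B^\nu})\to z_{AB}$.
\end{itemize}
The conditions with $k=1$ define Gromov convergence of the underlying stable disk trees, which is convergence in $\ol\cM_r$.
\defend
\end{definition}

\noindent
Writing $(\psi_A^\nu)^{-1}\psi_B^\nu(z)=t^\nu z+b^\nu$, \textsc{(rescaling)} says that $t^\nu\to0$ and $b^\nu\to z_{AB}$.
In \cite{b:real} the last two axioms are also imposed with $A$ and $B$ interchanged, where $z_{BA}\coloneqq\infty$.
This adds nothing: the inverse maps $z\mapsto(z-b^\nu)/t^\nu$ already converge to $\infty$ uniformly on compact subsets away from $z_{AB}$, and the interchanged \textsc{(special point)} reads $\infty=\infty$.

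\subsection{\texorpdfstring{$\ol{2\cM}_\bn$}{2Mn} is a closed subset of a product of spheres}
\label{ss:compact}

For a picture $u$ of $A$, let $\ol u$ be the translate of $u$ whose values sum to zero on $A\cap L$ and on $A\cap P$.
It vanishes exactly when $u$ is collapsed.
Otherwise, the \textbf{shape} of $u$ is $[u]\coloneqq\ol u/|\ol u|$, where $|\cdot|$ is the Euclidean norm on $\bR^A$.
The shape depends continuously on $u$, and two non-collapsed pictures have the same shape exactly when they lie in the same orbit.
The set $S_A$ of shapes is cut out of the unit sphere in $\bR^A$ by linear equations and weak linear inequalities, so it is compact.

\begin{definition}
With $A$ and $D$ ranging over all non-atomic clusters of both kinds, set
\begin{equation}
\label{eq:Z}
Z_\bn\coloneqq\Bigl\{(s_A)\in\prod_A S_A
\ \Big|\
\ol{s_D|_A}=\bigl|\,\ol{s_D|_A}\,\bigr|\,s_A\text{ whenever }A\subset D\Bigr\}.
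\end{equation}
The equation says that $s_D|_A$ is collapsed or has shape $s_A$.
\defend
\end{definition}

\noindent
Both sides of each equation are continuous, so $Z_\bn$ is a compact subset of a Euclidean space.

\begin{lemma}
\label{lem:screen}
Fix a stable witch curve and a non-atomic $k$-cluster $A$.
Then $\wh A$ is the unique $k$-screen containing $A$ whose picture is not collapsed on $A$.
If $D\supset A$ is a screen of either kind, then $u_D|_A$ is collapsed or equal to $u_{\wh A}|_A$.
\end{lemma}

\begin{proof}
The vertex $\wh A$ is not an atom, because $A$ is not.
The picture of a $k$-screen $D\supset A$ is collapsed on $A$ exactly when $A$ lies in a block of $u_D$, that is, when $D\neq\wh A$.
It remains to treat a 2-screen $D$ when $k=1$.
If $u_D|_A$ is not collapsed, then $u_D|_A=u_{D\cap L}|_A$ by \textsc{(coherence)}, and so $D\cap L=\wh A$.
\end{proof}

For a stable witch curve $C$ we can therefore define
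\begin{equation}
\Phi_A(C)\coloneqq\bigl[u_{\wh A}|_A\bigr]\in S_A,
\qquad
\Phi(C)\coloneqq(\Phi_A(C))_A.
\end{equation}
By Lemma~\ref{lem:dictionary}, this depends only on the isomorphism class of $C$.

\begin{theorem}
\label{thm:bijection}
$\Phi$ is a bijection from $\ol{2\cM}_\bn$ to $Z_\bn$.
\end{theorem}

\begin{proof}
\textsc{Step 1:} \textit{$\Phi$ takes values in $Z_\bn$.}

\smallskip\noindent
For $A\subset D$, the picture $\Phi_D(C)|_A$ lies in the orbit of $u_{\wh D}|_A$.
By Lemma~\ref{lem:screen}, the latter is collapsed or has shape $\Phi_A(C)$.

\medskip\noindent
\textsc{Step 2:} \textit{$\Phi$ is injective.}

\smallskip\noindent
If $A$ is a screen of $C$, then $\Phi_A(C)=[u_A]$.
So $\Phi(C)$ determines the orbit of $u_A$, and hence the children of $A$.
Starting from the two roots, it determines all the vertices and the orbits of all the pictures.

\medskip\noindent
\textsc{Step 3:} \textit{$\Phi$ is surjective.}

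\smallskip\noindent
Fix $s\in Z_\bn$.
Grow two trees from the roots $L$ and $L\sqcup P$ by declaring the children of each non-atomic vertex $A$ to be the blocks of $s_A$.
This terminates, since blocks are proper subsets.
Set $u_A\coloneqq s_A$, with one exception.
If $A$ is a 2-cluster and $s_A$ is not constant on $E\coloneqq A\cap L$, then $s_A|_E$ has shape $s_E$ by \eqref{eq:Z}, and we choose $u_A$ in the orbit of $s_A$ so that $u_A|_E=s_E$.

Now \textsc{(blocks)} holds.
For \textsc{(coherence)}, we must check that $E=A\cap L$ is a 1-vertex for every 2-vertex $A$.
This is true at the root, and it passes from $A$ to a child $B$, because $B\cap L$ is either $E$ or a block of $s_E$.
We have thus built a stable witch curve $C$ with $[u_A]=s_A$ at every screen.

Finally, let $A$ be any non-atomic cluster.
By Lemma~\ref{lem:screen}, $s_{\wh A}|_A$ is not collapsed, so \eqref{eq:Z} gives $s_A=[s_{\wh A}|_A]=\Phi_A(C)$.
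\end{proof}

We give $\ol{2\cM}_\bn$ the metric pulled back from $Z_\bn$.
It is then a compact metric space.

\subsection{The stratification}
\label{ss:strata}

\begin{lemma}
\label{lem:closed}
For every $2T'\in W_\bn$, the curves whose tree-pair is $\leq2T'$ form a closed subset of $\ol{2\cM}_\bn$.
\end{lemma}

\begin{proof}
We express the two requirements of \eqref{eq:order} as closed conditions on $s=\Phi(C)$.

A non-atomic $k$-cluster $A$ is a vertex of $C$ if and only if $s_D|_A$ is collapsed for every $k$-cluster $D\supsetneq A$.
Indeed, if $A$ is a vertex, then $\wh D\neq A=\wh A$, so $u_{\wh D}|_A$ is collapsed by Lemma~\ref{lem:screen}.
If $A$ is not a vertex, then the condition fails for $D=\wh A$.
So the curves having all the vertices of $2T'$ form a closed set.

Let $C$ lie in this set, and suppose that $A$ is lower than $A'$ in $2T'$.
Fix marks $\mu\in A$ and $\mu'\in A'$.
The smallest 2-vertex of $C$ containing $A\cup A'$ is the screen at which the paths to $A$ and $A'$ separate, and its picture has $\mu$ and $\mu'$ at distinct points of one vertical line.
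Hence $A$ is lower than $A'$ in $C$ if and only if $s_{A\cup A'}(\mu)\leq s_{A\cup A'}(\mu')$, which is again a closed condition.
\end{proof}

\subsection{Convergence in \texorpdfstring{$\ol{2\cM}_\bn$}{2Mn} is Gromov convergence}
\label{ss:topology}

\begin{theorem}
\label{thm:gromov}
$C^\nu$ Gromov-converges to $C$ if and only if $\Phi(C^\nu)\to\Phi(C)$.
\end{theorem}

\begin{proof}
Either hypothesis implies $2T\leq2T^\nu$ for large $\nu$: the first by definition, and the second by Lemma~\ref{lem:closed} and the finiteness of $W_\bn$.
We assume this for all $\nu$.
Given any elements $\psi_A^\nu\in G_k$, indexed by the $k$-screens $A$ of $C$, define pictures of $A$ by
\[
v_A^\nu\coloneqq(\psi_A^\nu)^{-1}\bigl(u^\nu_{A^\nu}|_A\bigr).
\]

\noindent
\textsc{Step 1:} \textit{For a screen $A$ of $C$ and a child $B$ of $A$, the following hold.}
\begin{itemize}
\item[(a)]
\textit{If $B^\nu=A^\nu$, then $B$ is a screen and $v_A^\nu|_B=(\psi_A^\nu)^{-1}\psi_B^\nu\,(v_B^\nu)$.}

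\item[(b)]
\textit{If $B^\nu\neq A^\nu$, then $v_A^\nu|_B$ is collapsed, with location $(\psi_A^\nu)^{-1}(z^\nu_{A^\nu B^\nu})$.}

\item[(c)]
\textit{If $A$ is wide and $E\coloneqq A\cap L$, then $v_A^\nu|_E=p(\psi_A^\nu)^{-1}\psi_E^\nu\,(v_E^\nu)$.}
\end{itemize}

\smallskip\noindent
Parts (a) and (b) are immediate, once we note that an atom $B$ has $B^\nu=B\neq A^\nu$.
Part (c) follows from Lemma~\ref{lem:screen}, applied to $C^\nu$, provided that $u^\nu_{A^\nu}$ is not constant on $E$.
To check this, pick a mark $\mu\in A$, and let $D$ be the block of $u^\nu_{A^\nu}$ containing $\mu$.
Then $D$ is a vertex of $C^\nu$, hence of $C$.
It shares $\mu$ with $A$ and does not contain $A$, so in $C$ it is a proper descendant of $A$.
Since $A$ is wide, $D$ does not contain all of $E$.
So in the picture $u^\nu_{A^\nu}$ some line of $E$ misses $\mu$, while the line of $E$ that carries $\mu$ passes through it.

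\medskip\noindent
\textsc{Step 2:} \textit{Gromov convergence implies $\Phi(C^\nu)\to\Phi(C)$.}

\smallskip\noindent
Take $\psi_A^\nu$ as in Def.~\ref{def:gromov}.
We show $v_A^\nu\to u_A$ by induction on $\#A$.
For each child $B$ of $A$ we have $v_A^\nu|_B\to u_A|_B$.
In case (b) this is \textsc{(special point)}, and in case (a) it follows from \textsc{(rescaling)}, since $v_B^\nu$ is bounded by induction.
The children cover $A$ unless $A$ is wide.
In that case they cover $A\cap P$, and (c), \textsc{(restriction)}, and induction give $v_A^\nu|_E=v_E^\nu\to u_E=u_A|_E$.

Now let $D$ be any non-atomic cluster, and let $A\coloneqq\wh D$ in $C$.
Then $v_A^\nu|_D$ converges to the non-collapsed picture $u_A|_D$.
So for large $\nu$ it is not collapsed, and Lemma~\ref{lem:screen} gives
\[
\Phi_D(C^\nu)=[v_A^\nu|_D]\longrightarrow[u_A|_D]=\Phi_D(C).
\]

\noindent
\textsc{Step 3:} \textit{$\Phi(C^\nu)\to\Phi(C)$ implies Gromov convergence.}

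\smallskip\noindent
For each $k$-screen $A$ of $C$, let $g_A\in G_k$ carry $[u_A]$ to $u_A$.
Since $\Phi_A(C^\nu)$ lies in the orbit of $u^\nu_{A^\nu}|_A$, we can choose $\psi_A^\nu$ so that $v_A^\nu=g_A(\Phi_A(C^\nu))$.
Then $v_A^\nu\to u_A$.

We will use the following observation twice.
Suppose that pictures $w^\nu$ converge to a non-collapsed picture $w$, that $g^\nu(z)=t^\nu z+b^\nu$, and that $g^\nu(w^\nu)\to w'$.
Then
\[
t^\nu=\bigl|\ol{g^\nu(w^\nu)}\bigr|\big/\bigl|\ol{w^\nu}\bigr|\longrightarrow\bigl|\ol{w'}\bigr|\big/\bigl|\ol w\bigr|,
\]
and the limit of $b^\nu$ can be read off from any one line ($k=1$) or mark ($k=2$).
In particular, if $w'=w$, then $g^\nu\to\id$.
If $w'$ is collapsed, then $t^\nu\to0$ and $b^\nu$ tends to the location of $w'$.

Suppose that $A$ is wide, and set $h^\nu\coloneqq p(\psi_A^\nu)^{-1}\psi_E^\nu\in G_1$.
By (c) we have $h^\nu(v_E^\nu)\to u_E$, so $h^\nu\to\id$.
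Lift $h^\nu$ to $\wt h^\nu\in G_2$ with $\wt h^\nu\to\id$, and replace $\psi_A^\nu$ by $\psi_A^\nu\wt h^\nu$.
This achieves \textsc{(restriction)} and preserves the convergence $v_A^\nu\to u_A$.

Finally, if $B$ is a child of a screen $A$, then $v_A^\nu|_B$ converges to the collapsed picture with location $z_{AB}$.
In case (b) this is \textsc{(special point)}.
In case (a), the observation applied to $w^\nu=v_B^\nu$ and $g^\nu=(\psi_A^\nu)^{-1}\psi_B^\nu$ gives \textsc{(rescaling)}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Thm.~\ref{thm:bijection}, $\ol{2\cM}_\bn\cong Z_\bn$ is a compact metric space.
By Thm.~\ref{thm:gromov}, its convergent sequences are the Gromov-convergent ones.
A set is therefore open exactly when it eventually contains every sequence that Gromov-converges to one of its points, which is the definition of the topology in \cite[\S2.4]{b:real}.

Every closed subset of $W_\bn$ is a finite union of sets $\{2T\mid 2T\leq2T'\}$, so the map $\ol{2\cM}_\bn\to W_\bn$ is continuous by Lemma~\ref{lem:closed}.

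The forgetful map $\ol{2\cM}_\bn\to\ol\cM_r$ keeps the tree of 1-clusters and its pictures, so it covers $W_\bn\to K_r$.
It preserves Gromov convergence by Def.~\ref{def:gromov}, and its domain is metrizable, so it is continuous.
\end{proof}

\end{document}
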